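# Global dynamics of Bianchi I spacetimes in 4D Einstein-Gauss-Bonnet scalar field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global evolution of Bianchi I spacetimes with a massless scalar field, canonical or phantom, coupled linearly to the Gauss-Bonnet invariant. We prove a complete list of possible final states, with no smallness or rotational symmetry assumption. Accelerating attractors exist only for the phantom field. For generic data we give algebraic conditions that are necessary and sufficient for reaching the de Sitter attractor, the anisotropic exponential attractor, or a Kasner-like future. A generic collapse has scale-factor exponents $(1,1,1)$, $(1/3,0,0)$ or $(1,0,0)$, and the two-dimensional splitting of the geometry is a finite-time curvature singularity. The phantom model also has open sets of bouncing universes and of universes with exactly periodic volume. Nevertheless, in both models Minkowski spacetime is the only solution that is null geodesically complete.

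## 1. Introduction

The observed Universe is nearly isotropic, but nothing requires its early stages to have been so. The Bianchi I geometry is the simplest setting in which to ask whether a theory of gravity removes anisotropy. In general relativity the answer is explicit: the vacuum solutions are those of Kasner, and a massless scalar field gives those of Jacobs [1].

The Gauss-Bonnet invariant is the leading curvature correction suggested by string theory [2]. In four dimensions it becomes dynamical when it is coupled to a scalar field. Bianchi I models with string-inspired couplings were studied, mainly numerically, in [3–5]. These works found power-law singularities, as well as *determinant singularities*, at which the field equations can no longer be solved for the second derivatives. Rigorous global results are available for isotropic models [6].

Tahara et al. [7] used the conserved shear momenta to show that Horndeski theories, including the Gauss-Bonnet coupling, can have anisotropic inflationary attractors. Galeev et al. [8] observed that with shift symmetry the Bianchi I equations reduce to algebraic ones, and they found models in which anisotropy is damped near the singularity. The linear coupling without a kinetic term was analysed in [9].

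Giacomini, Hansraj, Leon and Paliathanasis [10] recently included the kinetic term. In the locally rotationally symmetric case they located de Sitter and anisotropic exponential stationary points, and they examined their stability numerically. For three distinct scale factors they integrated sample trajectories and reported Kasner-like solutions with a $2+2$ splitting. They did not determine whether other final states exist, or which initial data lead to which state.

In this work we answer both questions analytically. We start from the conservation laws of [7,8]. The new ingredients are a compactness estimate, a set of conserved signs, and an exact description of the surface on which the determinant vanishes.

Section 2 presents the model. Section 3 classifies the final states, and Section 4 the collapsing solutions. Section 5 gives the basins of the accelerating attractors. Section 6 treats bounces, oscillations and geodesic completeness. Section 7 summarizes the results and their limits.

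## 2. Einstein-Gauss-Bonnet Scalar Field Gravity

We consider the action

$$
S=\int d^4x\sqrt{-g}\left(\frac R2-\frac\varepsilon2\nabla_\mu\phi\nabla^\mu\phi-\frac\lambda8\phi\, G\right),\qquad \lambda\neq0,
$$

where $G$ is the Gauss-Bonnet scalar. The field is canonical for $\varepsilon=1$ and phantom for $\varepsilon=-1$.

### 2.1 Bianchi I spacetime

For the line element $ds^2=-N^2dt^2+\sum_i a_i^2(t)\,dx_i^2$ we write

$$
V=a_1a_2a_3,\qquad H_i=\dot a_i/a_i,\qquad \psi=\dot\phi,\qquad \theta=H_1+H_2+H_3,
$$

$$
e_2=H_1H_2+H_1H_3+H_2H_3,\qquad e_3=H_1H_2H_3 .
$$

The indices $i,j,k$ always form a permutation of $1,2,3$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $|f/g|$ stays between two positive constants.

### 2.2 Minisuperspace description

Integration by parts gives the point-like Lagrangian

$$
L=\frac VN\left(-e_2+\frac\varepsilon2\psi^2\right)+\frac{\lambda V}{N^3}\psi e_3 .
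$$

The Lagrangian analysed in [10] is the case $\varepsilon=-1$, $\lambda=4\alpha_0$, once a sign misprint in the last factor of its cubic term is corrected. It therefore describes a phantom field, although the field is called canonical there. We treat both signs.

By rescaling $t$, and reversing $\phi$ if necessary, we set $\lambda=1$. After the variation we set $N=1$. Define

$$
v=(H_1,H_2,H_3,\psi),\qquad u_i=\psi H_i,\qquad w_i=1-u_i,\qquad y_i=w_iH_jH_k .
$$

The lapse equation defines the constraint set $\mathcal C$:

$$
e_2=\frac\varepsilon2\psi^2+3\psi e_3,\qquad\text{equivalently}\qquad y_1+y_2+y_3=\frac\varepsilon2\psi^2. \tag{1}
$$

The momenta are $p_i=V\pi_i$ and $Q=V\pi_4$, where

$$
\pi_i=-H_j-H_k+\psi H_jH_k,\qquad \pi_4=\varepsilon\psi+e_3 .
$$

The remaining field equations are

$$
\dot p_i=V\ell,\qquad \dot Q=0,\qquad \ell=-2\psi e_3. \tag{2}
$$

Hence the *charges*

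$$
p_i-p_j=V(H_i-H_j)w_k,\qquad Q=V(\varepsilon\psi+e_3) \tag{3}
$$

are conserved, and so are $c_i=p_i-\frac13(p_1+p_2+p_3)$.

With $n=(1,1,1,0)$, equations (2) read $M\dot v=-\theta\pi+\ell n$. Here $M=\partial\pi/\partial v$ is symmetric, with $M_{ii}=0$, $M_{ij}=-w_k$, $M_{i4}=H_jH_k$ and $M_{44}=\varepsilon$. Its determinant is

$$
\delta=-2\varepsilon w_1w_2w_3+\sum_i y_i^2-2\sum_{i<j}y_iy_j . \tag{4}
$$

On $\mathcal C$ we have $v\cdot\pi=\ell$. The differential of the constraint is proportional to $v\cdot d\pi$.

By a **solution** we mean a maximal solution of (1) and (2) along which $\delta\ne0$. It is analytic and is determined by its initial data. We call it **triaxial** if the $c_i$ are distinct, which holds for an open set of data of full measure. Time reversal $(t,v)\to(-t,-v)$ maps solutions to solutions.

### 2.3 Conserved signs and compactness

We first evaluate (2) on two surfaces.

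At $\psi=0$, put $b_i=H_jH_k$, so that $\sum b_i=0$. Then $\dot H_i=-\theta H_i-b_i\dot\psi$, and the fourth equation gives $(\varepsilon-\sum b_i^2)\dot\psi=2\theta e_3=-\sum b_i^2$. Therefore

$$
\delta\,\dot\psi=2\sum b_i^2\qquad\text{at }\psi=0. \tag{5}
$$

At $H_i=0$ we have $\dot H_j=-\theta H_j-w_j\dot H_i$, the same with $j\to k$, and $\dot\psi=-\theta\psi-\varepsilon H_jH_k\dot H_i$. The constraint and the equation for $p_i$ then give

$$
H_jH_k=\frac\varepsilon2\psi^2,\qquad \delta\,\dot H_i=-\theta\psi^3\qquad\text{at }H_i=0. \tag{6}
$$

**Lemma 1.** *The signs of $\delta$, $w_k$ and $H_i-H_j$ are constant along a solution. The function $\psi$ has at most one zero, unless $\psi$ and two of the $H_i$ vanish identically.*

*Proof.* If $p_i\ne p_j$, neither factor of $(H_i-H_j)w_k$ can vanish. If $p_i=p_j$, one factor vanishes identically by analyticity. The other then has no zero, because (4) gives $\delta=0$ when both vanish.

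By (5), $\psi$ always crosses zero in the same direction, unless two of the $H_i$ vanish there. In that case uniqueness shows that the solution is Minkowski spacetime or the flat solution with $H=(1/(t-t_0),0,0)$ and $\psi=0$. ∎

**Lemma 2.** *Let $\Psi=(\pi_1-\pi_3,\ \pi_2-\pi_3,\ \pi_4)$. A subset of $\mathcal C$ on which $\Psi$ is bounded is itself bounded. Moreover, $\Psi$ is a local diffeomorphism on $\mathcal C$ wherever $\theta\delta\neq0$.*

*Proof.* Suppose that $|v|\to\infty$ along a sequence with $\Psi$ bounded, and order $|H_1|\ge|H_2|\ge|H_3|$. By (1), $|H_1|\to\infty$. We pass to a subsequence and consider two cases.

If $\psi$ is bounded, so are $e_3$ and $e_2$. Then $H_2H_3\to0$ and $H_2+H_3\to0$, so $H_2,H_3\to0$. Thus $(H_1-H_2)w_3$ is unbounded, a contradiction.

If $|\psi|\to\infty$, then $e_3\sim-\varepsilon\psi$ and $e_2\sim-\frac52\varepsilon\psi^2$. Since $|e_2|\le3|H_1H_2|$, we get $H_3=O(1/\psi)$. Boundedness of $(H_1-H_3)w_2$ gives $H_2\sim1/\psi$. Boundedness of $(H_1-H_2)w_3$ then gives $H_3\sim1/\psi$. Hence $e_2/e_3\sim2\psi$, which contradicts $e_2/e_3\sim5\psi/2$.

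Finally, a tangent vector in the kernel of $d\Psi$ satisfies $M\,dv=\mu n$ for some $\mu$, and $0=v\cdot M\,dv=\mu\theta$. It vanishes if $\theta\delta\ne0$. ∎

## 3. Asymptotic Solutions

A stationary point satisfies $\theta\pi=\ell n$, so either $\Psi=0$ or $\theta=\ell=0$.

If $\Psi=0$, then by (3) either all the $H_i$ are equal, or two of them equal $1/\psi$. Inserting $e_3=-\varepsilon\psi$ in (1) gives $v=0$, or $H_i^4=-6\varepsilon/5$ in the first case and $\psi^4=-2\varepsilon$ in the second. Nonzero points therefore exist only for $\varepsilon=-1$. Up to permutations they are $\pm v_{dS}$ and $\pm v_A$, where

$$
v_{dS}:\ u=\left(\tfrac65,\tfrac65,\tfrac65\right),\ \psi=\left(\tfrac65\right)^{3/4},\ \delta<0;\qquad
v_A:\ u=(2,1,1),\ \psi=2^{1/4},\ \delta>0 .
$$

With $\lambda=4\alpha_0$, the squares of their mean Hubble rates are $\sqrt{30}/(20|\alpha_0|)$ and $4/(9\sqrt2|\alpha_0|)$. They are the points $P_{1,2}$ and $P_{3,4}$ of [10].

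Near these points $\Psi$ is a system of coordinates, and $\dot\Psi=-\theta\Psi$. Thus $v_{dS}$ and $v_A$ are sinks of the full Bianchi I system, with triple eigenvalue $-\theta$, for either sign of the coupling. This is the mechanism found in higher dimensions by Ivashchuk [11].

If $\theta=\ell=0$ and $v\neq0$, then again $\varepsilon=-1$. Up to permutations, $v$ lies on the line of constant-volume exponential solutions

$$
\mathcal E:\qquad H=(h,0,-h),\qquad \psi^2=2h^2,\qquad h\neq0. \tag{7}
$$

**Theorem 1.** *The future of every non-stationary solution is of one of the following types.*

| Type | Behaviour | Possible for |
|---|---|---|
| K | $t\to\infty$, $V\to\infty$, $v\to0$ | $\varepsilon=\pm1$ |
| dS | $t\to\infty$, $v\to v_{dS}$ | $\varepsilon=-1$ |
| A | $t\to\infty$, $v\to v_A$ | $\varepsilon=-1$ |
| P | $v$ and $V$ are periodic | $\varepsilon=-1$ |
| E | $v$ tends to a point of $\mathcal E$, and $V$ to a positive limit | $\varepsilon=-1$ |
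| S | $v$ tends to a point with $\delta=0$, and $V$ to a positive limit, in finite time | $\varepsilon=\pm1$ |
| C | $V\to0$ and $v$ is unbounded | $\varepsilon=\pm1$ |

*The past is of one of the time-reversed types.*

*Proof.* The charges of a non-stationary solution are not all zero. Let $Z$ be the set of pairs $(v,V)$ with $V>0$, $\delta\ne0$ and $(\theta,\ell)\neq(0,0)$ that satisfy (1) and (3) with these charges.

The linearization of these equations is

$$
V M\,dv=\mu n-\pi\,dV,\qquad \mu\theta=\ell\,dV ,
$$

where $\mu$ is an auxiliary unknown. Its solution space is one-dimensional, so $Z$ is a smooth curve. The flow is tangent to $Z$ and has no zero on it. Hence the solution sweeps out a whole component of $Z$. If this component is a circle, the type is P.

Otherwise we use two standard facts [12]. A noncompact component of a smooth semialgebraic curve has a semialgebraic parametrization by $(0,1)$. A semialgebraic function on $(0,1)$ is monotone near each endpoint. Consequently every rational function of $(v,V)$ defined on the component is eventually monotone, and has a limit in $[-\infty,\infty]$. We distinguish three cases.

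- If $V\to0$, then $\Psi$ diverges, and the type is C.
- If $V\to\infty$, then $\Psi\to0$. By Lemma 2, $v$ converges to a zero of $\Psi$. The points $-v_{dS}$ and $-v_A$ are excluded because they have $\theta<0$. The time is infinite because $\theta$ is bounded.
- If $V$ has a finite positive limit, Lemma 2 shows that $(v,V)$ converges to a point outside $Z$ with $v\ne0$. If $\theta=\ell=0$ there, the type is E. Otherwise $\delta=0$ there. Then $V$ or $p_1$ converges while its derivative has a nonzero limit, so the time is finite.

It remains to exclude P for $\varepsilon=1$. On a periodic solution $\psi\neq0$ by Lemma 1, and $\oint V\psi e_3\,dt=0$ by (2). So some $H_i$ has a zero. At such a zero, (6) shows that $\theta$ has the sign of $H_j-H_i$, which is constant. By (6) again, $H_i$ crosses zero always in the same direction. This is impossible for a periodic function. ∎

Type K is the limit of general relativity. As $v\to0$, equations (1) and (3) give $v=O(1/V)$ and

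$$
H_i-\frac\theta3=\frac{c_i}V+O(V^{-3}),\qquad \dot V^2=\vartheta^2+O(V^{-2}),\qquad \vartheta^2=\frac32\Big(\sum c_i^2+\varepsilon Q^2\Big). \tag{8}
$$

Thus $\vartheta^2\geq0$ is necessary. If $\vartheta>0$, then as $t\to\pm\infty$,

$$
a_i\asymp|t|^{\kappa_i},\qquad \kappa_i=\frac13\pm\frac{c_i}\vartheta,\qquad \sum\kappa_i=1,\qquad\sum\kappa_i^2=1-\frac{\varepsilon Q^2}{\vartheta^2}. \tag{9}
$$

These solutions form a nonempty open set. To see this, write (1) and (3) in terms of $Vv$ and $V^{-2}$, and apply the implicit function theorem at $V^{-2}=0$.

If $\vartheta=0$, then $V=O(|t|^{1/2})$. By (8), one scale factor then decays at least as fast as $\exp(-C|t|^{1/2})$, with $C>0$.

## 4. Compactification

We now resolve type C.

**Theorem 2.** *Suppose that $V\to0$ at an end of a triaxial solution. Then this end is reached at a finite time $t_0$, and the Kretschmann scalar diverges there. With $\tau=t-t_0$, and up to a permutation, one of the following holds.*

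| Type | Charge | $(a_1,a_2,a_3)\asymp$ | Further properties |
|---|---|---|---|
| I | $Q\neq0$ | $(\tau,\tau,\tau)$ | $H_i\sim1/\tau$, $\ \psi\sim-6\varepsilon/\tau^3$ |
| II | $Q\neq0$ | $(\tau^{1/3},1,1)$ | $H_1\sim-\varepsilon\psi^3/2$, $\ u_2,u_3\to1$, $\ Q/V\sim\varepsilon\psi/2$ |
| III | $Q\ne0$ | $(\tau,1,1)$ | $\psi,H_2,H_3$ have finite nonzero limits, $\ u_2^{-1}+u_3^{-1}\to3$ |
| III₀ | $Q=0$ | $(\tau,1,1)$ | $\psi\asymp\tau^{-1/3}$, $\ u_2,u_3$ have finite nonzero limits, $\ u_2^{-1}+u_3^{-1}\to\frac52$ |

*Proof.* Near the end we may order $|H_1|\ge|H_2|\ge|H_3|$, and all the limits below exist in $[-\infty,\infty]$. Put $\nu=\psi/V$, $f=u_2+u_3-3u_2u_3$ and $g=2f+u_2u_3$. Equations (1) and (3) become

$$
\frac\varepsilon2\psi^4=u_1f+u_2u_3,\qquad Q\psi^2\nu=u_1g+2u_2u_3,\qquad (u_i-u_j)w_k=(p_i-p_j)\,\nu. \tag{10}
$$

We distinguish cases by the number of $u_i$ that diverge.

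*None diverges.* Then $\psi$ is bounded, so $|H_1|\to\infty$ and $\psi\to0$. From (3) we get $1/V=O(H_1)$ and hence $e_3=O(H_1)$. By (1), $e_2=o(H_1)$. Thus $H_2H_3$ and $H_2+H_3$ are bounded, and so is $(H_2-H_3)w_1$. This contradicts $p_2\neq p_3$.

*Exactly two diverge.* Then $(u_1-u_2)w_3=O(u_1)$, whereas $(u_1-u_3)w_2\asymp u_1u_2$. This contradicts the last equation of (10).

*All three diverge.* The first two equations of (10) give $Q\ne0$ and $\nu\asymp|u_1u_2u_3|^{1/2}$. The last gives $(u_1-u_3)/u_1\to0$, and then $(u_1-u_2)/u_1\to0$. Hence $H_i\sim\theta/3$, $\psi\sim-6\varepsilon H_i^3$ and $Q/V\sim-5H_i^3$. So $V^{1/3}\theta$ has a finite nonzero limit. Also $H_i-H_j=O(1/\theta)$ by (3), so the ratios $a_i/a_j$ converge. This is type I.

*Only $u_1$ diverges.* The last equation of (10) gives $w_2\asymp w_3\asymp u_2-u_3\asymp\nu/u_1$. There are two possibilities.

If $\nu/u_1\to0$, then $u_2,u_3\to1$ and $f,g\to-1$. Hence $Q\neq0$, $H_1\sim-\varepsilon\psi^3/2$ and $Q/V\sim\varepsilon\psi/2$. So $V^3\theta\to-4Q^3$. This is type II.

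Otherwise $VH_1$ has a finite nonzero limit, and $u_2,u_3$ have distinct limits. Then $f$ and $g$ cannot both tend to zero.

- If $Q\neq0$, the second equation of (10) bounds $\psi$. The first then forces $f\to0$, and the second shows that $\psi$ has a nonzero limit. This is type III.
- If $Q=0$, then $g\to0$ and $\psi^4\asymp u_1$. This is type III₀.

In both subcases $V\theta$ has a finite nonzero limit.

In each case $V^{1/\beta}\theta$ has a finite nonzero limit, with $\beta=3$, $1/3$ or $1$. Since $\dot V=V\theta$, the time is finite, $V\asymp|\tau|^\beta$ and $\theta\sim\beta/\tau$. In types II, III and III₀ the rates $H_2,H_3$ are bounded, so $a_2,a_3$ have finite positive limits. Finally, the Kretschmann scalar is at least $4H_1^2H_2^2$, which diverges in all four types. ∎

Type I is the known isotropic behaviour $a\propto t$ [13], with the anisotropy damped as in [8].

Theorems 1 and 2 also settle the nature of the $2+2$ splitting. In type K, two vanishing exponents would require two equal $c_i$. Hence, for triaxial data, exactly two scale factors tend to positive constants only in types II, III and III₀. The splitting is therefore a curvature singularity at finite time.

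## 5. Basins of the Accelerating Attractors

In this section $\varepsilon=-1$ and the solution is triaxial, with $H_1>H_2>H_3$.

Let $\mathcal R_0$ be the invariant region in which all $w_i>0$. Outside it, $\psi$ never vanishes, by Lemma 1. By time reversal we may take $\psi>0$, and then $u_1>1$. By (6), only the middle rate $H_2$ can vanish. This leaves three invariant regions:

$$
\mathcal R_1:\ u_3<0,\qquad \mathcal R_2:\ 0<u_3<1,\qquad\mathcal R_3:\ u_3>1 .
$$

A limit point of type S is again triaxial, so it lies in the same region as the solution.

In $\mathcal R_2$ and $\mathcal R_3$ put $\rho_i=1-1/u_i$, and let $s_1,s_2,s_3$ be the elementary symmetric functions of the $\rho_i$. Then

$$
\psi=2s_1e_3,\qquad \pi_4=e_3(1-2s_1),\qquad \delta=(\psi e_3)^2\left(s_1^2-4s_2-4s_1s_3\right). \tag{11}
$$

In $\mathcal R_3$ we also define

$$
X=\pi_3-\pi_1>0,\qquad \chi=\frac{\pi_2-\pi_1}{X}\in(0,1),\qquad J=\frac{\pi_4}X,
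$$

$$
\Phi=2s_1^2-15s_1+10-4s_3(1+2s_1).
$$

The quantities $\chi$, $J$ and $VX$ are conserved.

**Theorem 3.**

1. *Every solution in $\mathcal R_2$ has future A. Its past is of type II, III₀ or III, according as $Q<0$, $Q=0$ or $Q>0$.*
2. *For each $\chi\in(0,1)$ there is exactly one point of $\mathcal R_3$ with $\delta=\Phi=0$. Let $X_*(\chi)$ and $J_*(\chi)$ be the values of $X$ and $J$ there. A solution in $\mathcal R_3$ exists for all future time if and only if its initial data satisfy*
$$X\le X_*(\chi)\qquad\text{or}\qquad J<J_*(\chi). \tag{12}$$
*Its future is then dS if $\delta<0$, and A if $\delta>0$. Otherwise its future is S. Condition (12) always holds when $Q\geq0$.*
3. *In $\mathcal R_3$, if $X\geq X_*$ or $J<J_*$, the past is of type I for $\delta<0$ and of type II for $\delta>0$. Otherwise the past is S.*
4. *No other triaxial solution has future dS or A.*

*Proof.* Part 4 holds because $\psi>0$, $u_1>1$ and $u_3\geq1$ at both attractors. In $\mathcal R_2$ and $\mathcal R_3$ we have $u_1>1$ and $\psi\theta>1$, so $V$ increases and types K, P and E do not occur.

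For part 1 we show that $\delta>0$ in $\mathcal R_2$. There $0<\rho_1<1$, $\rho_3<0$ and $s_1>0$.

- If $\rho_2>0$, then $s_3<0$ and $s_1^2-4s_2=(\rho_1+\rho_3-\rho_2)^2-4\rho_1\rho_3>0$.
- If $\rho_2<0$, then $|\rho_2|+|\rho_3|<\rho_1<1$. Hence $4\rho_2\rho_3<1$ and $4s_1s_3<\rho_1^2<s_1^2-4s_2$.

So type S does not occur. The future is A and the past is a collapse, since $u_3<1$ excludes both dS and type I. Finally, $Q/V\sim-\psi/2<0$ in type II, and $Q/V\sim e_3>0$ in type III.

We prove parts 2 and 3 in four steps. Fix $\chi$, put $\gamma=(0,\chi,1)$, and let $\Gamma$ be the set of points of $\mathcal R_3$ with this $\chi$ and with $\delta=0$.

*Step 1: $\Gamma$ is an arc parametrized by $X\in(0,\infty)$.* The numbers $z_i=1/\rho_i>1$ are coordinates on $\mathcal R_3$. We have $w_i=-1/(z_i-1)$ and $\pi_i=(w_jw_k-1)/\psi$, so $\chi=(z_2-z_1)/(z_3-z_1)$. We may therefore write $z_i=\mu(x+\gamma_i)$ with $\mu,x>0$.

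Let $E_1,E_2,E_3$ be the elementary symmetric functions of the $x+\gamma_i$. By (11), the equation $\delta=0$ is

$$
\mu^{-2}=F(x):=\frac{E_2^2-4E_1E_3}{4E_2},\qquad\text{and}\qquad F'=-\frac{2E_1F+3E_3}{E_2}.
$$

Now $F(0)=\chi/4>0$, $F\to-\infty$ as $x\to\infty$, and $F'<0$ wherever $F\ge0$. So $F$ decreases to a unique positive zero $x_1$. On $(0,x_1)$ the function $\mu$ and all the $z_i$ increase to infinity. The condition $z_1>1$ selects an interval $(x_0,x_1)$. On it,

$$
X^{-4}=2\mu^7E_2\prod_i\left(x+\gamma_i-\mu^{-1}\right)^3
$$

increases from $0$ to $\infty$, with positive derivative.

It follows that $s_1$ and $s_3$ increase with $X$ along $\Gamma$. Since $s_1<3$, the function $\Phi$ is strictly decreasing in $X$. It tends to $10$ as $X\to0$, and it is negative once $s_1\geq1$. The latter happens for large $X$, where $\rho_1\to1$. So $\Phi$ has exactly one zero $X_*$.

At this zero $s_1>1/2$, because $s_1\le1/2$ gives $\Phi\geq3-8/216$. Writing $J_\Gamma(X)$ for the value of $J$ on $\Gamma$, we conclude from (11) that $J_\Gamma<0$ for $X\ge X_*$.

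*Step 2: $J_\Gamma$ decreases on $(0,X_*)$ and increases on $(X_*,\infty)$.* On $\Gamma$ the matrix $M$ annihilates

$$
k=(H_1\zeta_1,\ H_2\zeta_2,\ H_3\zeta_3,\ -2\psi s_3),\qquad\zeta_i=\rho_i(s_1-2\rho_i).
$$

Put $\Pi=\prod(1-\rho_i)$. We use $H_i\pi_i=-\psi e_3(1-\rho_j-\rho_k)$ and $s_2=s_1^2/4-s_1s_3$ to find

$$
k\cdot\pi=4\psi e_3s_3(1+2s_1),\qquad \Pi\sum u_i\zeta_i=-3s_3(2+s_1),\qquad \Pi\,\psi\theta=\tfrac14(2-s_1)(6-s_1)-s_1s_3 .
$$

The vector $m=\theta k-(k_1+k_2+k_3)v$ satisfies $m\cdot d\pi=0$ along $\Gamma$, and $m_1+m_2+m_3=0$. The three identities above, together with $v\cdot\pi=\ell$, give

$$
m_4=\frac{s_1s_3}{2\Pi}(14-s_1+4s_3),\qquad m\cdot\pi=\frac{e_3s_1s_3}{\Pi}\,\Phi .
$$

Along $\Gamma$ we have $\pi_i=\pi_1+\gamma_iX$ and $\pi_4=XJ_\Gamma$. So $m\cdot d\pi=0$ becomes $(m\cdot\pi)\,dX/X+m_4X\,dJ_\Gamma=0$, that is,

$$
X^2\frac{dJ_\Gamma}{dX}=-\frac{2e_3\,\Phi}{14-s_1+4s_3}.
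$$

Since $e_3>0$, the claim follows from Step 1.

*Step 3: in $\mathcal R_3$, $J\le J_\Gamma(X)$, with equality only on $\Gamma$.* Fix $X$ as well as $\chi$. Then $w_jw_k=\psi X(\xi+\gamma_i)$ for some $\xi>0$, so each $|w_i|$ is $\psi^{1/2}$ times a function of $\xi$. The constraint reads

$$
\tfrac12\psi^4=\sum|w_i|+2\sum_{i<j}|w_iw_j|+3|w_1w_2w_3| ,
$$

and it has exactly one positive root $\psi(\xi)$. The set with given $(\chi,X)$ is therefore a connected curve. It is closed in $\mathcal C$, so $|\pi_4|\to\infty$ at both of its ends by Lemma 2.

The part of this curve on which $\pi_4>0$ is bounded. Indeed, there $s_1<1/2$, so $u_i<2$, $|w_i|<2s_1$ and $2s_1<\psi^4<8$. Moreover $\psi X<w_1w_2<\psi^8$ bounds $\psi$ from below.

Hence $\pi_4\to-\infty$ at both ends. By Lemma 2, $\pi_4$ has no critical point on the curve outside $\Gamma$. By Step 1, the curve meets $\Gamma$ exactly once. That point is thus the unique maximum.

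*Step 4: conclusion.* Along a solution, $J$ is constant, $X\propto1/V$ decreases, and $J<J_\Gamma(X)$. Let $X_0$ be the initial value of $X$.

If $J<J_\Gamma$ on all of $(0,X_0]$, the solution has no future limit point on $\Gamma$. Then $V\to\infty$, and the sign of $\delta$ selects dS or A. If not, $X$ cannot pass a value at which $J=J_\Gamma$. Then $V$ stays bounded and the future is S. By Step 2, the first alternative is exactly (12). If $Q\ge0$, then $J_\Gamma(X_0)>0$, so $X_0<X_*$.

The same argument on $[X_0,\infty)$ gives part 3. Types III and III₀ are excluded by $u_i>1$. In type I, $\rho\to(1,1,1)$ and $\delta<0$. In type II, $\rho\to(1,0,0)$ and $\delta>0$. ∎

The sign of $\delta$ is the exact counterpart of the circle that separates isotropic from anisotropic attractors in the shear analysis of [7]. By time reversal, Theorem 3 also shows that each of the singularities I, II and III is the future of an open set of data.

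## 6. Bounces and Oscillations

For $\varepsilon=-1$ and $H_1\ge H_2\ge H_3$, define the constants

$$
\Delta=p_1-p_3,\qquad \Xi=p_1+p_3-2p_2 .
$$

We have $\pi_1=-H_3-w_3H_2$ and $\pi_3=-H_1-w_1H_2$. With (1) these give $\pi_1\pi_3+\frac12\pi_4^2=w_1w_3H_2^2+\frac12e_3^2$. Equivalently,

$$
(p_1+p_3)^2=\Delta^2-2Q^2+V^2H_2^2\left(4w_1w_3+2H_1^2H_3^2\right). \tag{13}
$$

At an end of type K with $t\to\pm\infty$, equation (8) gives

$$
p_1+p_3\to\frac{\Xi\mp4\vartheta}3,\qquad VH_2\to\frac{\pm\vartheta-\Xi}3,\qquad 4\vartheta^2=3(\Delta^2-2Q^2)+\Xi^2 . \tag{14}
$$

### 6.1 Kasner-like futures

A solution with an end of type K has all $w_i>0$, by Lemma 1. It is therefore enough to consider $\mathcal R_0$.

**Theorem 4.** *Let $\varepsilon=-1$, and consider a triaxial solution in $\mathcal R_0$ with $2Q^2\ne\Delta^2$. Each end is of type K, III or III₀. The future is K if and only if one of the following holds:*

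- *(a) $2Q^2<\Delta^2$ and $p_1+p_3<0$;*
- *(b) $2Q^2>\Delta^2$ and $QH_2>0$;*
- *(c) $2Q^2>\Delta^2$, $\ QH_2<0<Q\,\Xi$, $\ Q^2\le\sum c_i^2$ and $\theta>0$.*

*Both ends are of type K exactly in case (b).*

*Proof.* In $\mathcal R_0$ the constraint gives $H_1>0>H_3$. The $y_i$ have nonpositive sum and nonnegative product, so some pair satisfies $y_iy_j\le0$. Then

$$
\delta=2w_1w_2w_3+(y_i+y_j-y_k)^2-4y_iy_j>0 ,
$$

which excludes S. Type E requires $2Q^2=\Delta^2$. Types dS, A, I and II require some $u_i>1$.

On a periodic solution $\psi\ne0$, so by (2) the extrema of $p_1+p_3$ occur where $H_2=0$. By (13), the extreme values are $\pm\sqrt{\Delta^2-2Q^2}$, and $p_1+p_3$ never vanishes. So it is constant. Then $H_2\equiv0$, and $\theta\equiv0$ by (6), so the solution is stationary. This excludes P and proves the first claim.

At a future collapse, $H_3\to-\infty$ while $\pi_3$ stays bounded. Hence $p_1+p_3\to\Delta>0$. If $Q\neq0$, then $Q=\lim(VH_3)H_1H_2$, so $QH_2<0$. By time reversal, a past collapse has $p_1+p_3\to-\Delta$, and again $QH_2<0$ if $Q\neq0$.

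Suppose that $2Q^2<\Delta^2$. By (13), the sign of $p_1+p_3$ is constant. By (14), $2\vartheta>|\Xi|$, so this sign is negative at a future K end and positive at a past one. Thus exactly one end is of type K, and it is the future end exactly in case (a).

Suppose that $2Q^2>\Delta^2$. By (13), the sign of $H_2$ is constant. If $QH_2>0$, neither end is a collapse, which is case (b). If $QH_2<0$, then by (14) an end of type K requires $\vartheta^2\ge0$ and $Q\,\Xi>0$. It remains to show that under these conditions $\theta$ never vanishes. The volume is then monotone, and (c) follows.

By time reversal we take $Q<0$, $H_2>0$ and $\Xi<0$. Assume that $\theta=0$ at some time, so that $e_2<0$ and $e_3<0$. The constraint excludes $\psi=0$. If $\psi<0$, it gives $\psi<6e_3$ and hence $Q>0$. So $\psi>0$.

Put $b=u_2>0$ and $x=-\psi^2e_2=u_1^2+u_1b+b^2>3b^2$. Then $\psi^3e_3=-b(x-b^2)$. Using $\pi_i=H_i+\psi H_jH_k$ and (1), we obtain

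$$
\tfrac12\psi^4=x-3b(x-b^2),\qquad \frac{\psi\,\Xi}V=2x-3b(1+b),
$$

$$
\frac{\psi^2}{V^2}\Big(Q^2-\sum c_i^2\Big)=\tfrac23\left[3b(x-b^2)-x^2\right]+\psi^2e_3^2 .
$$

The first relation forces $b<1/2$. The second gives $x<\frac32b(1+b)$. The bracket in the third is concave in $x$. At $x=3b^2$ and $x=\frac32b(1+b)$ its values are $3b^3(2-3b)$ and $\frac34b^2(3-4b-3b^2)$, and both are positive. Thus $Q^2>\sum c_i^2$, which contradicts $\vartheta^2\ge0$. ∎

Case (b) describes nonsingular bounces, with bounded curvature for all $t\in\mathbb R$. It is an open condition. By (13), it holds for all sufficiently small triaxial data with $\theta=0$ and $H_2<0<\psi$.

### 6.2 Periodic universes

Constant-volume exponential solutions, and numerical evidence for oscillating volumes, are known in higher-dimensional Gauss-Bonnet gravity [14,15]. In the present four-dimensional model the oscillations are exactly periodic and are stable under changes of the data.

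**Theorem 5.** *Let $\varepsilon=-1$. Every point of $\mathcal E$ with $(\psi h)^2>4/3$ has a neighbourhood in $\mathcal C$ in which all non-stationary solutions are of type P.*

*Proof.* On $\mathcal E$ we have

$$
\Xi/\Delta=\psi h,\qquad 4w_1w_3+2H_1^2H_3^2=4-3(\psi h)^2=2\delta .
$$

Near $\mathcal E$ the $H_i$ are coordinates on $\mathcal C$. The function $\eta=\pi_1+\pi_3$ satisfies $d\eta=-d\theta-dH_2$ on $\mathcal E$, and $\Xi/\Delta$ has nonzero derivative along $\mathcal E$. So $(\Xi/\Delta,\eta,H_2)$ are also coordinates, and the first of them is conserved.

By (13), a second conserved quantity is

$$
1-\frac{2Q^2}{\Delta^2}=\frac{\eta^2-H_2^2\left(4w_1w_3+2H_1^2H_3^2\right)}{(\pi_1-\pi_3)^2}.
$$

For $(\psi h)^2>4/3$ it has a nondegenerate minimum at $\eta=H_2=0$ on each surface of constant $\Xi/\Delta$. The nearby level sets are closed curves with $\delta\neq0$ that contain no stationary point. So $v$ is periodic, and so is $V=\Delta/(\pi_1-\pi_3)$. ∎

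### 6.3 Geodesic completeness

Neither the bounces nor the oscillations produce a complete spacetime. No energy condition is used in the following result, in contrast with the Bianchi I theorem of [16].

**Theorem 6.** *For either sign of $\varepsilon$, every solution other than Minkowski spacetime is null geodesically incomplete.*

*Proof.* A null geodesic along the $i$th axis has affine parameter $\int a_i\,dt$. Completeness therefore requires $t\in\mathbb R$, with all three integrals diverging in both directions.

This fails for the nonzero stationary points, for types S and E, and for type K with $\vartheta=0$. It fails for a future of type C, where $\theta<0$ eventually and hence some $H_i\to-\infty$. It fails for type P, because by (6) and Lemma 1 the largest $H_i$ never vanishes. So a complete solution other than Minkowski has $V\to\infty$ at both ends.

If one end is dS or A, then some $w_i<0$ at all times, and $\psi$ has a fixed sign. The other end cannot be K, where $w_i\to1$. Nor can it be dS or A, because $\theta$ has the sign of $\psi$ at those points. Hence both ends are of type K with $\vartheta>0$, and all $w_i>0$.

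Let $\varepsilon=1$ and put $g_i=H_i/w_i$. By (1), $\sum_{i<j}g_ig_j\geq0$, so $\sum g_i$ never vanishes. But this sum has the sign of $\theta$ near each end. It is thus negative in the past and positive in the future, a contradiction.

Let $\varepsilon=-1$, and suppose first that $2Q^2\le\Delta^2$. By (14), $p_1+p_3$ changes sign. At its zero, (13) gives $H_2=0$, and then $\theta=-\pi_1-\pi_3=0$. This is a stationary point, which is impossible.

Hence $2Q^2>\Delta^2$, and (14) gives $2\vartheta<|\Xi|$. Since $p_1\geq p_2\geq p_3$, we also have $|\Xi|\le\Delta$. Therefore

$$
\max(c_1,-c_3)=\frac\Delta2+\frac{|\Xi|}6\geq\frac23|\Xi|>\frac43\vartheta .
$$

By (9), some $\kappa_i<-1$ at one of the two ends, and the corresponding integral converges. ∎

The theorem concerns the Bianchi I spacetime itself. It does not assert inextendibility, as the de Sitter solution shows.

## 7. Conclusions

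We have classified the past and the future of all diagonal Bianchi I solutions of the linearly coupled Einstein-Gauss-Bonnet scalar field theory.

For the canonical field there is no accelerating attractor and no periodic solution. A triaxial solution either approaches the Kasner-Jacobs regime or ends in finite time, and it cannot approach that regime in both time directions.

For the phantom field, which is the model analysed in [10], Theorem 3 replaces the numerical stability analysis by the exact basins of both accelerating attractors. These basins are disjoint from the region $w_i>0$, which contains the limit of general relativity. A universe that is weakly coupled at some time therefore never reaches either attractor. About an isotropic background the kinetic term of the shear is proportional to $w_i$, and $w_i=-1/5$ at the de Sitter point.

The phantom model has three further open classes of solutions that exist for all future time: Kasner-like futures after a singularity, bounces, and periodic universes. The $2+2$ splitting also occurs for open sets of data, but only as a finite-time curvature singularity.

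Some questions remain open. We have not located the boundaries between the outcomes inside $\mathcal R_1$, nor the exact boundary of the Kasner-Jacobs basin for the canonical field. Theorems 2–4 omit non-triaxial data, and Theorem 4 also omits the hypersurface $2Q^2=\Delta^2$; these sets have measure zero and are covered by Theorems 1 and 6. All stability statements refer to homogeneous perturbations.
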